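\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On faithful representations of triangle groups and\\
Gassner representations at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a representation into $PSL(2,\C)$ of a hyperbolic triangle group
whose periods are pairwise equal or coprime is faithful only when it is a Galois
conjugate of the Fuchsian one. It follows that a Zariski dense hypergeometric
group of rank two with local monodromies of prime orders is virtually a surface
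group only when one of its Galois conjugates is discrete. We also construct
hidden symmetries which prevent many of these groups from being word hyperbolic.
As an application we determine, for any number of strands, the non-resonant
roots of unity of prime order at which the kernel of Gassner's representation is
generated by powers of Dehn twists.
\end{abstract}

\section{Introduction and statements}

Squier conjectured in \cite{Sq} that the kernel of Burau's representation at a
root of unity is normally generated by powers of the standard generators. The
underlying question is whether a monodromy group at roots of unity satisfies
any relations besides those imposed by the orders of the local monodromies. For
three strands Funar and Kohno \cite{FK} identified the infinite irreducible
projective images with triangle groups. Their method is to find a Galois
conjugate of the representation which is discrete. The kernels computed by
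Dlugie \cite{Dl} for more strands also come from discrete groups, namely the
lattices of Deligne, Mostow and Thurston (\cite{DM,Th}).

\vspace{0.2cm}\noindent
Most monodromy groups have no discrete Galois conjugate, already in dimension
two. One might expect their representations to be faithful nevertheless. The
purpose of this paper is to show that, for prime orders, the opposite is true.

\vspace{0.2cm}\noindent
Let $\frac1l+\frac1m+\frac1n<1$, set
\[ \Delta(l,m,n)=\langle a,b,c\; ;\; a^l=b^m=c^n=abc=1\rangle, \]
and let $\rho_0:\Delta(l,m,n)\to PSL(2,\R)$ be the Fuchsian representation. A
{\em Galois conjugate} of a representation, or of a subgroup of $PSL(2,\C)$, is
obtained by applying a field automorphism of $\C$ and a conjugation. Our main
result is the following:

\begin{theorem}\label{faithful}
Assume that any two of $l,m,n$ are either equal or coprime. Then a
representation $\Delta(l,m,n)\to PSL(2,\C)$ is faithful if and only if it is a
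Galois conjugate of $\rho_0$.
\end{theorem}

\vspace{0.2cm}\noindent
For instance, when $p\geq 5$ is prime, the number of conjugacy classes of
irreducible representations of $\Delta(p,p,p)$ grows like $p^3$, and exactly
$\frac{p-1}{2}$ of them are faithful.

\vspace{0.2cm}\noindent
Call {\em Schwarz group} a Zariski dense subgroup of $PSL(2,\C)$ generated by
three elements of finite order whose product is $1$. These are projective
monodromy groups of the hypergeometric equation of Gauss with rational
parameters. Their traces are totally real algebraic integers, so each of them
embeds discretely into a product of copies of $PSL(2,\R)$. It is an open
question whether a surface group can be discrete in such a product without being
discrete in any factor (see \cite{FLSS,BFML}), and Schwarz groups are natural
candidates. We rule them out when the orders are prime:

\begin{theorem}\label{surface}
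Let $\Gamma$ be a Schwarz group whose three generators have prime orders. Then
$\Gamma$ has a finite index subgroup which is a free group or a surface group
if and only if some Galois conjugate of $\Gamma$ is discrete.
\end{theorem}

\vspace{0.2cm}\noindent
When the three orders coincide we can say more:

\begin{theorem}\label{nonhyp}
There is a constant $K$ with the following property. Let $\zeta$ be a root of
unity of prime order $p$, and let $A,B,C\in SL(2,\C)$ satisfy $ABC=1$ and have
eigenvalues $\zeta^{\pm h_1},\zeta^{\pm h_2},\zeta^{\pm h_3}$. Assume that
\[ k_1h_1+k_2h_2+k_3h_3\not\equiv 0 \pmod p
\quad\mbox{whenever } 0<\max_j|k_j|\leq K. \]
Then the group $\Gamma\subset PSL(2,\C)$ generated by $A,B,C$ is not word
hyperbolic, and its normalizer contains $\Z^2$.
\end{theorem}

\vspace{0.2cm}\noindent
The hypothesis excludes only $O(p^2)$ of the $p^3$ triples $(h_1,h_2,h_3)$.

\vspace{0.2cm}\noindent
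The last part of the paper returns to braid groups. Gassner's representation of
the pure braid group $PB_n$ depends on parameters $t_1,\ldots,t_n$, and it is
the restriction of Burau's representation when these are equal. We say that the
parameters are {\em non-resonant} if no non-empty subfamily has product $1$,
and we put $t_0=(t_1\cdots t_n)^{-1}$. Let $N_n(p)\subset PB_n$ be the subgroup
generated by the center and by the $p$-th powers of all Dehn twists.

\begin{theorem}\label{gassner}
Let $n\geq 3$, let $p$ be prime and let $t_1,\ldots,t_n$ be non-resonant $p$-th
roots of unity. The kernel of the projective reduced Gassner representation
contains $N_n(p)$. It is equal to $N_n(p)$ exactly in the following cases:
\begin{enumerate}
\item $n=3$ and three of $t_0,t_1,t_2,t_3$ are equal;
\item $n=4$, $p=5$ and $t_0=t_1=\cdots=t_4$.
\end{enumerate}
\end{theorem}

\vspace{0.2cm}\noindent
Thus the equilateral triangle groups appearing in \cite{FK} and one lattice of
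Deligne and Mostow are the only examples.

\vspace{0.2cm}\noindent
The proofs rest on an elementary observation. Turn a triangle over so that the
two ends of one side are exchanged. If the rotation groups at these two ends
have the same order, then the new triangle is again made of rotations belonging
to the group. It therefore gives a relation, and this relation is new unless the
two rotation angles agree up to sign. The move is the recutting of polygons
considered by Adler \cite{Ad} in another context. A second source of relations
is the obstruction to lifting to $SL(2,\C)$, which produces elements of order
two, as it does for discrete groups by a theorem of Culler \cite{Cu}. The
closest earlier results that we know are those of Knapp \cite{Kn} on
discreteness, and those of Radin and Sadun \cite{RS} on the relations between
two rotations of the sphere whose axes form a special angle.

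\vspace{0.2cm}\noindent
These results fall short of the main problem about such groups, which is to
decide whether they are arithmetic or thin (see \cite{McM,Sa,Ve}). We do not
obtain complete presentations, and we do not treat triangle groups having two
distinct periods with a common factor.

\section{Representations of triangle groups}

\subsection{Exponents}
In this section we set up coordinates on the representations of
$\Delta=\Delta(l,m,n)$. We consider only those $\rho:\Delta\to PSL(2,\C)$ for
which $\rho(a),\rho(b),\rho(c)$ have orders exactly $l,m,n$. Choose lifts
$A,B,C\in SL(2,\C)$ of these elements with $ABC=1$. We can write
\[ A=-e^{i\alpha P},\quad B=-e^{i\beta Q},\quad C=-e^{i\gamma R},\qquad
(\alpha,\beta,\gamma)=\left(\frac{u\pi}{l},\frac{v\pi}{m},\frac{w\pi}{n}\right), \]
where $P,Q,R$ are matrices of trace $0$ and square $1$, and the integers $u,v,w$
are prime to $l,m,n$ respectively. Here $e^{i\alpha P}=\cos\alpha+iP\sin\alpha$.

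\begin{definition}
The classes of $u,v,w$ modulo $2l,2m,2n$ are called {\em exponents} of $\rho$.
\end{definition}

\vspace{0.2cm}\noindent
Two operations on the exponents leave $\rho$ unchanged. We may change the sign
of any one of them. We may also change the signs of two of the lifts, which
replaces for instance $(u,v)$ by $(u+l,v+m)$. We call this a {\em shift} of the
two exponents.

\vspace{0.2cm}\noindent
We will use three classical facts. First, $\rho_0$ has exponents $(1,1,1)$.
Second, a pair $(A,B)$ with the same traces $\tr A,\tr B,\tr AB$ as an
irreducible pair is conjugate to it. Third, every element of finite order in
$\Delta$ is conjugate to a power of $a$, $b$ or $c$.

\begin{lemma}\label{galois}
If $\rho$ has exponents $(s,s,s)$ for some odd integer $s$, then $\rho$ is a
Galois conjugate of $\rho_0$.
\end{lemma}
\begin{proof}
The integer $s$ is prime to $2lmn$. An automorphism of $\C$ which raises the
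$2lmn$-th roots of unity to the power $s$ sends the three traces of $\rho_0$ to
those of $\rho$.
\end{proof}

\vspace{0.2cm}\noindent
Put $\langle X,Y\rangle=\frac12\tr XY$. For all $\varphi,\psi$ we have
\begin{equation}\label{trace}
\tfrac12\tr\left(e^{i\varphi P}e^{i\psi Q}\right)
=\cos\varphi\cos\psi-\langle P,Q\rangle\sin\varphi\sin\psi .
\end{equation}
Since $\tr AB=\tr C$, this gives
\begin{equation}\label{cosine}
\langle P,Q\rangle=\frac{\cos\alpha\cos\beta+\cos\gamma}{\sin\alpha\sin\beta},
\end{equation}
and cyclic permutations give $\langle Q,R\rangle$ and $\langle R,P\rangle$.

\subsection{Three families of relations}
The aim of this section is to exhibit elements in the kernel of $\rho$. The
first family comes from the symmetry of (\ref{trace}) in $\varphi$ and $\psi$.

\begin{proposition}\label{swap}
Assume that $l=m$ and $v\not\equiv\pm u\pmod l$. Choose $r,s$ with $ru\equiv v$
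and $sv\equiv u\pmod l$. Then $a^rb^s$ has infinite order in $\Delta$, whereas
$\rho(a^rb^s)$ has order $n$.
\end{proposition}
\begin{proof}
We have $A^r=\pm e^{i\beta P}$ and $B^s=\pm e^{i\alpha Q}$. By (\ref{trace}),
\[ \tr A^rB^s=\pm\tr AB=\pm 2\cos\gamma, \]
so $\rho(a^rb^s)$ has order $n$.

\vspace{0.2cm}\noindent
Both $r$ and $s$ are units modulo $l$ different from $\pm1$. In particular
$l\geq5$. Put $\theta=\frac{\pi}{l}$. Then $|\sin r\theta|$ and $|\sin s\theta|$
are at least $\sin2\theta$, while $|\cos r\theta|$ and $|\cos s\theta|$ are at
most $\cos 2\theta$. For the representation $\rho_0$ formula (\ref{cosine})
gives $\langle P,Q\rangle\geq\cot^2\theta$. Therefore
\[ \tfrac12\left|\tr\rho_0(a^rb^s)\right|\geq
\cot^2\theta\,\sin^22\theta-\cos^22\theta=4\cos^2\theta-1>1 . \]
Thus $\rho_0(a^rb^s)$ is a hyperbolic isometry.
\end{proof}

\begin{remark}
For example, every representation of $\Delta(7,7,7)$ with $v\equiv2u\pmod 7$
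kills the non-trivial element $(a^2b^4)^7$.
\end{remark}

\vspace{0.2cm}\noindent
The other two families involve square roots. Let $W\in SL(2,\C)$ have odd order
$k$, and put $Z=W^{(k+1)/2}$. Then $Z^2=W$, and $\tr Z\neq0$ because $Z$ has odd
order. The Cayley-Hamilton identity yields
\begin{equation}\label{root}
Z=\frac{1+W}{\tr Z}\,.
\end{equation}
Notice that when $l$ is odd, the matrix $A$ has order $l$ if $u$ is odd, and
$-A$ has order $l$ if $u$ is even. The same holds for $B$ and $C$.

\begin{proposition}\label{odd}
Assume that $l,m,n,u,v$ are odd and that $w$ is even. Then $\rho$ is not
faithful.
\end{proposition}
\begin{proof}
Let $X=A^{(l+1)/2}$, $Y=B^{(m+1)/2}$ and $Z=(-C)^{(n+1)/2}$. Then
$Z^2=-C=-Y^{-2}X^{-2}$, and (\ref{root}) gives
\[ \tr(XYZ)\,\tr Z=\tr(XY)-\tr(XY^{-1}X^{-2})=\tr(XY)-\tr(Y^{-1}X^{-1})=0. \]
Hence $XYZ$ represents an element of order $2$ in $\rho(\Delta)$. There is no
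such element in $\Delta$.
\end{proof}

\begin{proposition}\label{even}
Assume that $l=m$, that $n$ and $w$ are odd and that $v\equiv u+l\pmod{2l}$.
Then $\rho$ is not faithful.
\end{proposition}
\begin{proof}
Let $g=bc^{(n+1)/2}$ and $Z=C^{(n+1)/2}$. As $BC=A^{-1}$, formula (\ref{root})
gives
\[ \tr(BZ)\,\tr Z=\tr B+\tr A. \]
The right hand side vanishes by hypothesis, so that $\rho(g^2)=1$. The same
formula applies to $\rho_0$, where the right hand side equals
$-4\cos\frac{\pi}{l}$. This is non-zero, because $l=m\geq3$. Thus $g$ does not
have order $2$. It is not trivial either, since $b$ and $c$ do not commute.
Therefore $g^2\neq1$.
\end{proof}

\subsection{Proof of Theorem \ref{faithful}}
Galois conjugates of $\rho_0$ are faithful. Conversely, let $\rho$ be faithful,
so that it has exponents $(u,v,w)$. The three propositions above remain valid
after a cyclic permutation of $a,b,c$.

\vspace{0.2cm}\noindent
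We first arrange that $u,v,w$ are odd. The exponent attached to an even period
is always odd. If there is an even period, we correct each even exponent by
shifting it together with the exponent of that period. If all periods are odd,
we make $u$ and $v$ odd by shifting them together with $w$. Then $w$ is odd by
Proposition \ref{odd}.

\vspace{0.2cm}\noindent
By Proposition \ref{swap}, exponents attached to equal periods $k$ agree modulo
$k$ up to sign. After changing signs they agree modulo $k$. We claim that they
can be made to agree modulo $2k$.
\begin{enumerate}
\item If $k$ is odd this is automatic, as the exponents are odd.
\item If $k$ is even and occurs exactly twice, the third period is prime to $k$
and hence odd. The claim follows from Proposition \ref{even}.
\item If $k$ is even and occurs three times, two of the exponents agree modulo
$2k$. If the third one differs from them, we shift these two.
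\end{enumerate}

\vspace{0.2cm}\noindent
For distinct periods $k,k'$ we have $\gcd(2k,2k')=2$, and all exponents agree
modulo $2$. The Chinese remainder theorem now provides an odd integer $s$
congruent to $u,v,w$ modulo $2l,2m,2n$ respectively. Lemma \ref{galois} ends the
proof. \qed

\section{The structure of Schwarz groups}

\subsection{Surface groups and proof of Theorem \ref{surface}}
The aim of this section is to pass from the faithfulness of a representation to
the isomorphism type of its image. We need two known results. The first is
Serre's lemma: if $g$, $h$ and $gh$ each fix a point of a tree, or of a real
tree, then $g$ and $h$ have a common fixed point (\cite{Se,CM}). Hence every
isometric action of a Schwarz group on a real tree has a global fixed point.

\vspace{0.2cm}\noindent
The second is the classification, due to Knapp (\cite{Kn}, see also
\cite{Ma,Mo}), of the compact hyperbolic triangles whose side reflections
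generate a discrete group. Apart from the triangles whose angles are integral
parts of $\pi$, the possible angles are:
\begin{enumerate}
\item $\left(\frac{2\pi}{s},\frac{\pi}{t},\frac{\pi}{t}\right)$ with $s$ odd,
for which the rotation subgroup is $\Delta(2,s,t)$;
\item $\left(\frac{\pi}{2},\frac{\pi}{t},\frac{2\pi}{t}\right)$,
$\left(\frac{2\pi}{t},\frac{2\pi}{t},\frac{2\pi}{t}\right)$ and
$\left(\frac{4\pi}{t},\frac{\pi}{t},\frac{\pi}{t}\right)$ with $t$ odd, and
$\left(\frac{\pi}{3},\frac{\pi}{t},\frac{3\pi}{t}\right)$ with $t$ prime to $3$,
for which it is $\Delta(2,3,t)$;
\item $\left(\frac{\pi}{3},\frac{\pi}{7},\frac{2\pi}{7}\right)$, for which it is
$\Delta(2,3,7)$.
\end{enumerate}
Three non-commuting rotations with product $1$ generate the rotation subgroup
associated with the triangle formed by their centers. The list therefore has the
following consequence:

\begin{lemma}\label{knapp}
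Let a cocompact Fuchsian group be generated by three rotations of orders $l,m,n$
with product $1$. Then it is a triangle group whose periods belong to
$\{2,3,l,m,n\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{surface}]
Any Galois conjugate of $\Gamma$ is generated by an irreducible pair with real
traces $\tr A,\tr B,\tr AB$. It is therefore conjugate into $PSL(2,\R)$ or into
$PSU(2)$. If it is discrete, then it is a finitely generated Fuchsian group,
because it is infinite. This proves one implication.

\vspace{0.2cm}\noindent
For the converse, note that $\Gamma$ is not virtually free. Indeed, an infinite
finitely generated virtually free group acts on a tree without a global fixed
point. Suppose then that $\Gamma$ has a normal subgroup $S$ of finite index which
is the fundamental group of a closed orientable surface. As $S$ is Zariski
dense, the genus is at least $2$ and the centralizer of $S$ is trivial. Thus
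$\Gamma$ is the preimage in ${\rm Aut}(S)$ of a finite subgroup of
${\rm Out}(S)$. By the Nielsen realization theorem \cite{Ke}, $\Gamma$ is
isomorphic to a cocompact discrete group $\Lambda$ of isometries of the
hyperbolic plane.

\vspace{0.2cm}\noindent
At most one of the three generators has order $2$, since $\Gamma$ is not
dihedral. So $\Lambda$ is generated by two elements of odd order, and it
preserves the orientation. By Lemma \ref{knapp} it is a triangle group with
prime periods. The isomorphism $\Lambda\to\Gamma\subset PSL(2,\C)$ is a faithful
representation of this triangle group. By Theorem \ref{faithful} it is a Galois
conjugate of the Fuchsian representation.
\end{proof}

\subsection{Hidden symmetries and proof of Theorem \ref{nonhyp}}
In this section we show that, for equal orders, the exchange of two vertices is
induced by an element of the normalizer. Let $\rho$ be an irreducible
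representation of $\Delta(p,p,p)$ as in Section 2, with image $\Gamma$. Put
\[ H_1=Q-R,\qquad H_2=R-P,\qquad H_3=P-Q,\qquad d_j=\langle H_j,H_j\rangle . \]
These matrices have trace zero, so $H_j^2=d_j$ and $\det H_j=-d_j$.

\begin{proposition}\label{normalizer}
The matrices $H_j$ are invertible and normalize $\Gamma$. Moreover, $U=H_1H_3$
and $V=H_1H_2$ commute.
\end{proposition}
\begin{proof}
Two matrices of size two have a common eigenvector if and only if their additive
commutator is singular. Since $\det(PQ-QP)=4(1-\langle P,Q\rangle^2)$,
irreducibility gives $d_3=2-2\langle P,Q\rangle\neq0$. Furthermore,
\[ H_3P=1-QP=-QH_3,\qquad H_3Q=PQ-1=-PH_3. \]
Thus conjugation by $H_3$ exchanges $e^{i\varphi P}$ and $e^{-i\varphi Q}$. The
cyclic groups generated by $\rho(a)$ and $\rho(b)$ consist of the classes of
these matrices with $\varphi\in\frac{\pi}{p}\Z$. They are exchanged by $H_3$ and
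together they generate $\Gamma$. The same argument applies to $H_1$ and $H_2$.
Finally, $H_1+H_2+H_3=0$, so $U+V=-d_1$ is a scalar matrix.
\end{proof}

\vspace{0.2cm}\noindent
For $M\in GL(2,\C)$ set $\nu(M)=\frac{(\tr M)^2}{4\det M}$. When $\nu(M)$ is
real and greater than $1$, it equals $\cosh^2\frac{\ell(M)}{2}$, where
$\ell(M)>0$ is the translation length. From
$2\langle H_1,H_3\rangle=d_2-d_1-d_3$ and its analogue we obtain
\begin{equation}\label{nu}
\nu(U)=\frac{(d_2-d_1-d_3)^2}{4d_1d_3},\qquad
\nu(V)=\frac{(d_3-d_1-d_2)^2}{4d_1d_2}.
\end{equation}
By (\ref{cosine}) these are real functions of the point $(\alpha,\beta,\gamma)$
of the torus $T=(\R/2\pi\Z)^3$, continuous where they are defined.

\begin{lemma}\label{opens}
There are non-empty open sets $\Omega_1,\Omega_2\subset T$, not containing
$(\pi,\pi,\pi)$, such that $1<\nu(U)<\nu(V)$ on $\Omega_1$ and $1<\nu(V)<\nu(U)$
on $\Omega_2$.
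\end{lemma}
\begin{proof}
When the three angles tend to $0$, formula (\ref{cosine}) gives
\[ (d_1,d_2,d_3)\sim-\frac{4}{\alpha\beta\gamma}\,(\alpha,\beta,\gamma). \]
Take $(\alpha,\beta,\gamma)=(\varepsilon,4\varepsilon,16\varepsilon)$ with
$\varepsilon\to0$. By (\ref{nu}), $\nu(U)\to\frac{169}{64}$ and
$\nu(V)\to\frac{121}{16}$. This provides $\Omega_1$. Exchanging $\beta$ and
$\gamma$ provides $\Omega_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonhyp}]
By uniform approximation there are real trigonometric polynomials $f_1,f_2$ on
$T$ such that $f_j$ has positive mean and is negative outside $\Omega_j$. Let
$K\geq5$ bound their degrees in each variable.

\vspace{0.2cm}\noindent
The hypothesis implies that $p>K$, that no $h_j$ vanishes modulo $p$ and that no
sum $\pm h_1\pm h_2\pm h_3$ vanishes modulo $p$. Hence $\Gamma$ is irreducible.
Being generated by elements of prime order $p\geq7$, it is Zariski dense.

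\vspace{0.2cm}\noindent
Choose $P,Q,R$ so that
$(-e^{i\alpha},-e^{i\beta},-e^{i\gamma})=(\zeta^{h_1},\zeta^{h_2},\zeta^{h_3})$.
For $s\in\Z/p\Z$ let $x_s\in T$ be the point defined by the same formula with
$\zeta^s$ in place of $\zeta$. By hypothesis, every non-trivial character of
degree at most $K$ in each variable has average zero over the points $x_s$. So
$f_j$ has positive average over these points, and some $x_{s_j}$ lies in
$\Omega_j$. Notice that $s_j\neq0$.

\vspace{0.2cm}\noindent
Let $\tau_j$ be an automorphism of $\C$ sending $\zeta$ to $\zeta^{s_j}$. It
carries $A,B,C,P,Q,R$ to matrices of the same kind with angles $x_{s_j}$.
Therefore
\[ 0<\ell(\tau_1U)<\ell(\tau_1V),\qquad 0<\ell(\tau_2V)<\ell(\tau_2U). \]
A projective relation $U^k=V^{k'}$ implies
$|k|\,\ell(\tau_jU)=|k'|\,\ell(\tau_jV)$ for $j=1,2$, which forces $k=k'=0$. By
Proposition \ref{normalizer}, the normalizer $N$ of $\Gamma$ in $PSL(2,\C)$
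contains $\Z^2$.

\vspace{0.2cm}\noindent
Suppose that $\Gamma$ is word hyperbolic. By Paulin's theorem \cite{Pa}, a word
hyperbolic group with infinite outer automorphism group acts on a real tree
without a global fixed point. Thus ${\rm Out}(\Gamma)$ is finite. The
centralizer of $\Gamma$ is trivial, so $N/\Gamma$ embeds into
${\rm Out}(\Gamma)$. Hence $\Gamma$ itself contains $\Z^2$, which is impossible
for a word hyperbolic group.
\end{proof}

\begin{remark}
The proof shows that either $\Gamma$ contains $\Z^2$, or it has infinite index
in its normalizer. We do not know whether this index is ever infinite.
\end{remark}

\section{Gassner's representation at roots of unity}

\subsection{Three strands}
The aim of this section is to translate Theorem \ref{faithful} into a statement
about $PB_3$. Let $D_n$ be the disk with $n$ punctures, and let $\mathcal L$ be
the local system of rank one with monodromy $t_j$ around the $j$-th puncture.
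The reduced Gassner representation is the action of $PB_n$ on
$H_1(D_n;\mathcal L)$, where pure braids are lifted so as to act trivially on
$\mathcal L$ over the boundary. For $I\subset\{0,1,\ldots,n\}$ write
$t_I=\prod_{j\in I}t_j$.

\vspace{0.2cm}\noindent
We assume from now on that the $t_j$ are non-resonant $p$-th roots of unity.
Then $t_I\neq1$ for every non-empty proper subset $I$ of $\{0,1,\ldots,n\}$. The
products $1,t_1,t_1t_2,\ldots,t_1\cdots t_n$ are distinct, so $p>n$. In
particular $p\geq5$.

\vspace{0.2cm}\noindent
The twisted homology of a simple closed curve enclosing some punctures vanishes.
By the Mayer-Vietoris sequence, cutting $D_n$ along disjoint curves of this kind
decomposes $H_1(D_n;\mathcal L)$ into the direct sum of the homology groups of
the pieces. In particular, with a suitable orientation convention, the Dehn
twist along a curve enclosing the set $I$ of punctures acts by the scalar $t_I$
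on the inner summand, and trivially on the outer one. Thus $N_n(p)$ lies in the
projective kernel.

\begin{proposition}\label{three}
For $n=3$ the projective kernel equals $N_3(p)$ if and only if three of
$t_0,t_1,t_2,t_3$ are equal. Otherwise it contains an element of infinite order
modulo $N_3(p)$.
\end{proposition}
\begin{proof}
By the lantern relation, the generator of the center of $PB_3$ is a product of
three Dehn twists, each enclosing one pair of punctures. Any two of them freely
generate the quotient by the center, and every non-central Dehn twist is
conjugate to one of the three. Hence $PB_3/N_3(p)=\Delta(p,p,p)$.

\vspace{0.2cm}\noindent
The twist enclosing $\{j,k\}$ has eigenvalues $1$ and $t_jt_k$, and the
generator of the center acts by $t_1t_2t_3$. Divide each twist by the square
root of $t_jt_k$ which is a $p$-th root of unity. We obtain three matrices of
order $p$ in $SL(2,\C)$ with product $1$, so their exponents are odd. By
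Proposition \ref{swap} and Lemma \ref{galois}, the resulting representation of
$\Delta(p,p,p)$ is faithful if and only if $t_1t_2$, $t_1t_3$ and $t_2t_3$ agree
up to inversion. If they do not, Proposition \ref{swap} provides an element of
infinite order in the kernel.

\vspace{0.2cm}\noindent
Now $t_1t_2=(t_1t_3)^{\pm1}$ means that $t_2=t_3$ or $t_0=t_1$. So the condition
says that each of the three partitions of $\{0,1,2,3\}$ into two pairs contains
a pair with equal parameters. This holds if three parameters are equal. The
converse is also true, because pairs from different partitions overlap.
\end{proof}

\subsection{Proof of Theorem \ref{gassner}}
It remains to treat $n\geq4$. We reduce to three strands by grouping the
punctures, by means of two lemmas.

\begin{lemma}\label{cable}
Suppose that $\{0,1,\ldots,n\}$ has a partition into four non-empty sets
$I_0,I_1,I_2,I_3$ such that no three of the numbers $s_j=t_{I_j}$ are equal.
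Then the projective kernel is larger than $N_n(p)$.
\end{lemma}
\begin{proof}
We may assume that $0\in I_0$. Choose disjoint disks $E_1,E_2,E_3$ containing
the punctures of $I_1,I_2,I_3$, inside a disk $E$ which contains no other
puncture. Let $\Sigma$ be the four-holed sphere obtained by removing the $E_j$
from $E$.

\vspace{0.2cm}\noindent
The parameters $s_1,s_2,s_3$ are non-resonant. Proposition \ref{three} gives a
word in the Dehn twists of $PB_3$ which has infinite order modulo $N_3(p)$, and
whose Gassner matrix at $(s_1,s_2,s_3)$ is scalar. This scalar is a root of
unity, because its square is a product of determinants of twists. Let
$g\in PB_n$ be the same word in the Dehn twists along the corresponding curves
of $\Sigma$.

\vspace{0.2cm}\noindent
Decompose $H_1(D_n;\mathcal L)$ along $\partial\Sigma$. On
$H_1(\Sigma;\mathcal L)$ these twists act through the Gassner representation at
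$(s_1,s_2,s_3)$. On each of the other summands they act by scalars which are
$p$-th roots of unity. So some power $g^k$, with $k\geq1$, lies in the kernel.

\vspace{0.2cm}\noindent
Forget all strands except for one in each of $I_1,I_2,I_3$. This homomorphism
$PB_n\to PB_3$ sends Dehn twists to Dehn twists or to $1$, and the center to the
center. It therefore sends $N_n(p)$ into $N_3(p)$. It sends $g$ to the original
word, and hence $g^k\notin N_n(p)$.
\end{proof}

\begin{lemma}\label{partition}
If $n\geq4$, a partition as in Lemma \ref{cable} exists unless $n=4$, $p=5$ and
all the $t_j$ are equal.
\end{lemma}
\begin{proof}
Start with any partition into five non-empty sets, and consider the five
products. None of them is $1$. If three of them are distinct, we unite the other
two sets.

\vspace{0.2cm}\noindent
Suppose that they take exactly two values, and let $x$ be the value which occurs
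at least three times. We keep three sets with products $x,x,y$, where $y\neq x$,
and unite the other two. One of these has product $x$, so their union has a
product different from $x$. Then $x$ occurs exactly twice among the four
products, and no three of them are equal.

\vspace{0.2cm}\noindent
Finally, if the five products are all equal to $x$, then $x^5=1$ and $p=5$.
Since $n<p$ we have $n=4$, and the five sets are singletons.
\end{proof}

\vspace{0.2cm}\noindent
In the remaining case a Galois conjugation makes all five parameters equal to
$\exp\left(\frac{4\pi i}{5}\right)$. The representation is then the
Deligne-Mostow monodromy with weights $\mu_0=\cdots=\mu_4=\frac25$. These weights
have sum $2$ and satisfy the integrality condition $(1-\mu_j-\mu_k)^{-1}=5$. By
the uniformization theorem of \cite{DM} (see also \cite{Th}), the moduli space
of stable rational curves with five marked points, with orbifold order $5$ along
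its ten boundary divisors, is the quotient of the complex ball by the projective
monodromy group. The orbifold fundamental group is $PB_4/N_4(5)$, so it is
represented faithfully. Together with Proposition \ref{three} and Lemmas
\ref{cable} and \ref{partition}, this proves Theorem \ref{gassner}. \qed

\end{document}
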